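\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Degree Bounds Fail in Hilbert's 17th Problem\\ for the Weyl Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\fR}{\mathsf R}
\newcommand{\fC}{\mathsf C}
\newcommand{\eps}{\varepsilon}
\newenvironment{proof}{\small{\sc Proof:}}{\hspace*{\fill}$\square$\par\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
The denominators in Artin's theorem can be chosen with a degree that depends
only on the number of variables and on the degree of the given nonnegative
polynomial. We show that no such bound exists for the Weyl algebra. Already
for one degree of freedom there are quartic elements $H_m$, nonnegative in
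the Schr\"odinger representation, for which the least degree of the
denominators in an identity $\sum b_i^*H_mb_i=\sum a_j^*a_j$ is finite but
tends to infinity with $m$. For $d$ degrees of freedom we give quartic
elements with bounded integer coefficients for which this degree is finite
and at least exponential in $d$. It follows that the analogue of Artin's
theorem is false for Weyl algebras over certain real closed fields, and for
coefficients depending analytically on a real parameter. The lower bounds
come from one explicit linear functional with values in an ordered field.
\end{abstract}

\section{Introduction}

Artin's solution of Hilbert's 17th problem \cite{Art27} provides, for every
nonnegative real polynomial $f$, a polynomial $b\ne0$ such that $b^2f$ is a
sum of squares. The theorem holds over every real closed field. As a
consequence the degree of $b$ can be bounded independently of the
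coefficients of $f$ (Robinson \cite{Rob55}, Kreisel \cite{Kre60}). An
elementary recursive bound is due to Lombardi, Perrucci and Roy
\cite{LPR20}, and a lower bound linear in the number of variables to
Blekherman, Gouveia and Pfeiffer \cite{BGP16}.

In quantum mechanics the polynomial ring is replaced by the Weyl algebra
$\W(d)$, and evaluation at points by the Schr\"odinger representation. A
nonnegative element need not be a sum of hermitian squares \cite{Wor70}, so
denominators are needed here too. Schm\"udgen proposed the corresponding
version of Hilbert's problem (\cite{Sch09}, \cite[Problem 1]{SS12}): given a
nonnegative $c\in\W(d)$, find $b\ne0$ such that $b^*cb$ is a sum of
hermitian squares. He solved it under strict positivity and nondegeneracy
assumptions \cite{Sch05,Sch10}. Cimpri\v c studied the weaker form with a
sum $\sum b_i^*cb_i$ \cite{Cim08}, and used denominators in semidefinite
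programs for lowest eigenvalues \cite{Cim10}. Hastings formulated a related
conjecture for bosonic Hamiltonians \cite{Has22}.

This paper concerns the quantitative side of the problem: can the degree of
the denominators be bounded in terms of $d$ and $\deg c$, as it can in the
commutative case? We know of no earlier answer in either direction.
Commutative certificates \emph{without} denominators often admit no degree
bounds \cite{Ste96,Sche05}, but there the bounds are restored as soon as
arbitrary denominators are allowed. For the Weyl algebra this is not so. Our
results are the following.

\begin{itemize}
\item There is no degree bound, even for $d=1$, for elements of degree four,
      and with arbitrary sums $\sum b_i^*cb_i$ allowed. Our examples do have
      certificates, and among denominators depending on the position alone
      we determine the least degree up to a logarithmic factor (Theorem
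      \ref{OneThm}). There is no bound for the enveloping algebra of the
      Heisenberg Lie algebra either (Corollary \ref{HeisCor}).
\item Bounded coefficients do not make the degrees small. There are quartic
      elements of $\W(d)$ with integer coefficients of absolute value at
      most $1200$ which have certificates, but only with denominators of
      degree at least $2^{d/4}/(8\sqrt{d+3})-2$ (Theorem \ref{ManyThm}).
\item The analogue of Artin's theorem itself fails over an ultrapower of
      $\mathbb R$ (Theorem \ref{FormalThm}), and it fails if the
      coefficients are analytic functions of one real parameter (Theorem
      \ref{AnalyticThm}).
\end{itemize}

We do not decide whether each individual nonnegative element of $\W(d)$ with
complex coefficients has a certificate of some degree. What we show is that
there can be no uniform solution of that problem. In particular there can be
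no solution which, like Artin's, is valid over all real closed fields.

Section \ref{BasicSec} fixes the notation and explains the idea. In section
\ref{FunSec} we construct the functional which excludes certificates of low
degree, and in section \ref{CertSec} we construct certificates of high
degree. The two families of examples are treated in sections \ref{OneSec}
and \ref{ManySec}, and the larger coefficient rings in section
\ref{FormalSec}. Section \ref{OpenSec} collects some remaining questions.

\section{Motivation and basic concepts}
\label{BasicSec}

The Weyl algebra $\W(d)$ is the complex unital $^*$-algebra with hermitian
generators $x_1,\dots,x_d,p_1,\dots,p_d$ and relations
\[
  [x_j,x_k]=[p_j,p_k]=0,\qquad [p_j,x_k]=-i\delta_{jk}.
\]
The monomials $x^\alpha p^\beta$ form a basis. Such a monomial has
\emph{degree} $|\alpha|+|\beta|$ and \emph{order} $|\beta|$. The algebra
acts faithfully on the Schwartz space $\mathcal S(\mathbb R^d)$, with
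$p_j=-i\partial_j$. We call $c=c^*$ \emph{nonnegative} if
$\langle\phi,c\phi\rangle\ge0$ for all $\phi\in\mathcal S(\mathbb R^d)$.

\begin{definition}
A certificate for $c=c^*$ is an identity of finite sums
\begin{equation}\label{Cert}
  \sum_i b_i^*\,c\,b_i=\sum_j a_j^*a_j
\end{equation}
in which not all $b_i$ vanish. The $b_i$ are its denominators. We write
$\kappa(c)$ for the least $n$ such that $c$ has a certificate with
$\deg b_i\le n$ for all $i$, and $\kappa(c)=\infty$ if there is none.
\end{definition}

Our lower bounds hold for all certificates. Those which we construct have a
single denominator, as in Schm\"udgen's formulation.

The graded algebras associated with the degree and with the order are
commutative polynomial rings, in which a sum $\sum|f_j|^2$ vanishes only if
all $f_j$ do. So leading terms cannot cancel on the right of (\ref{Cert}).
If $c$ has degree $4$ and order $2$, and the $b_i$ have degree $\le n$ and
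order $\le r$, then
\begin{equation}\label{aDeg}
  \mbox{the $a_j$ have degree $\le n+2$ and order $\le r+1$.}
\end{equation}

All our examples derive from the following elements of $\W(1)$, where
$0<\delta,\eps\le1$:
\begin{equation}\label{HDef}
  H(\delta,\eps):=p\,(x^2+\delta^2)\,p+x^2-\tfrac14-\eps^2 .
\end{equation}
Let $L:=\frac12(xp+px)$ be the generator of dilations. From $xp=L+\frac i2$
and $px=L-\frac i2$ we get $px^2p=L^2+\frac14$, and hence
\begin{equation}\label{HL}
  H(\delta,\eps)=L^2+\delta^2p^2+x^2-\eps^2 .
\end{equation}

The following picture is not used in the proofs, but it explains them. In
the variable $\log|x|$ the operator $L$ is an ordinary momentum. The terms
$\delta^2p^2$ and $x^2$ act as walls near $|x|=\delta$ and $|x|=1$. Thus
$L^2+\delta^2p^2+x^2$ describes a particle in a box of length
$\log(1/\delta)$, and $H(\delta,\eps)$ is nonnegative when $\eps$ is small
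compared with $1/\log(1/\delta)$. A certificate of bounded degree, however,
can only compare $\eps$ with powers of $\delta$. If $\delta$ is smaller than
a high power of $\eps$, it cannot tell the box from the whole line, where
$L^2-\eps^2$ is not positive.

\section{Positive functionals over ordered fields}
\label{FunSec}

In this section $\fR$ is any real closed field and $\fC=\fR(i)$. Only
$\fR=\mathbb R$ is needed before section \ref{FormalSec}.

Let $\A$ be the skew Laurent ring over $\fC[L]$ generated by $x^{\pm1}$,
with
\[
  f(L)\,x^j=x^jf(L-ij),\qquad x^*=x,\qquad L^*=L .
\]
Every $a\in\A$ is uniquely a finite sum $a=\sum_jx^ja_j(L)$. The element
$p:=x^{-1}(L+\frac i2)$ is hermitian and satisfies $[p,x]=-i$. Moreover
$x^\alpha p^\beta$ is $x^{\alpha-\beta}$ times a monic polynomial of degree
$\beta$ in $L$. So the Weyl algebra $\W_\fC(1)$ over $\fC$ is a
$^*$-subalgebra of $\A$. Put
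\[
  \A_{N,\ell}:=\Big\{\sum_{|j|\le N}x^ja_j(L)\ \Big|\ \deg a_j\le\ell\Big\}.
\]
This space contains the elements of $\W_\fC(1)$ of degree $\le N$ and order
$\le\ell$. Left multiplication by $L$, $x$ or $p$ maps $\A_{N-1,\ell-1}$
into $\A_{N,\ell}$.

Fix $\eta>0$ in $\fR$. Let $E:\fC[\lambda]\to\fC$ be the Gaussian functional
of variance $\eta^2$, that is, $E(\lambda^{2k})=(2k-1)!!\,\eta^{2k}$ and
$E(\lambda^{2k+1})=0$. Write $\bar f$ for the polynomial with conjugate
coefficients, and set
\[
  \langle f,g\rangle:=E(\bar fg),\qquad |f|:=\langle f,f\rangle^{1/2}.
\]
The rescaled Hermite polynomials $e_0,e_1,\dots$ are an orthonormal basis,
with
\[
  e_k'=\eta^{-1}\sqrt k\,e_{k-1},\qquad
  \lambda e_k=\eta\big(\sqrt{k+1}\,e_{k+1}+\sqrt k\,e_{k-1}\big).
\]

\begin{lemma}\label{GaussLem}
Let $\ell\ge1$ and $B_\ell:=\big(1+\sqrt\ell/(2\eta)\big)^\ell$.
\begin{enumerate}
\item If $\deg f\le\ell-1$, then $|\lambda f|\le2\eta\sqrt\ell\,|f|$.
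\item If $\deg f\le\ell$ and $k\in\mathbb Z$, then
      $|f(\lambda+ik/2)|\le B_\ell^{|k|}\,|f|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from the formula for $\lambda e_k$. The formula for
$e_k'$ gives $|f'|\le\eta^{-1}\sqrt\ell\,|f|$ when $\deg f\le\ell$. By
Taylor's formula,
\[
  |f(\lambda\pm i/2)|\le\sum_{r=0}^\ell\frac1{r!}
  \Big(\frac{\sqrt\ell}{2\eta}\Big)^r|f|\le B_\ell\,|f| .
\]
Now apply this $|k|$ times.
\end{proof}

Given also $\delta>0$ and $Q\ge1$ in $\fR$, put
$\mu_s:=\delta^{s/2}Q^{s^2}$ for $s\in\mathbb Z$. We define a linear
functional $\omega:\A\to\fC$ and a norm on $\A$ by
\begin{equation}\label{OmegaDef}
  \omega\big(x^sf(L)\big):=\mu_s\,E\big(f(\lambda+is/2)\big),\qquad
  \|a\|^2:=\sum_j\mu_{2j}\,|a_j(\lambda+ij)|^2 .
\end{equation}
The factor $\delta^{s/2}$ places $x$ midway between the two walls. The
factor $Q^{s^2}$ makes the moment matrix diagonally dominant, a familiar
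device in the theory of moment problems.

\begin{lemma}\label{DiagLem}
If $Q\ge9B_\ell^2$, then for all $N$ and all $a\in\A_{N,\ell}$ we have
$\omega(a^*a)\in\fR$ and
\[
  \tfrac34\|a\|^2\le\omega(a^*a)\le\tfrac54\|a\|^2 .
\]
\end{lemma}

\begin{proof}
With $s=j+k$ we have
$(x^ja_j(L))^*\,x^ka_k(L)=x^s\,\bar a_j(L-is)\,a_k(L)$. Therefore
\[
  \omega(a^*a)=\sum_{j,k}\mu_{j+k}\Big\langle
  a_j\Big(\lambda+i\tfrac{j+k}2\Big),\,
  a_k\Big(\lambda+i\tfrac{j+k}2\Big)\Big\rangle ,
\]
which lies in $\fR$. Let $\alpha_j:=\mu_{2j}^{1/2}|a_j(\lambda+ij)|$. The
diagonal terms add up to $\sum\alpha_j^2=\|a\|^2$. Since
$\mu_{j+k}=(\mu_{2j}\mu_{2k})^{1/2}Q^{-(j-k)^2}$, Lemma \ref{GaussLem} and
the Cauchy--Schwarz inequality bound the modulus of the term with $j\ne k$
by
\[
  Q^{-(j-k)^2}B_\ell^{2|j-k|}\alpha_j\alpha_k
  \le9^{-|j-k|}\,\frac{\alpha_j^2+\alpha_k^2}2 .
\]
These bounds add up to at most
$2\sum_{r\ge1}9^{-r}\,\|a\|^2=\frac14\|a\|^2$.
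\end{proof}

\begin{proposition}\label{NegProp}
Let $N,\ell\ge1$ and $0<\eps\le1$, and suppose that
\begin{equation}\label{Cond}
  4\eta\sqrt\ell\le\eps,\qquad Q\ge9B_\ell^2,\qquad \delta\,Q^{8N}\le1 .
\end{equation}
Then for all $b\in\A_{N-1,\ell-1}$
\[
  \omega\big(b^*H(\delta,\eps)\,b\big)\le-\tfrac13\eps^2\|b\|^2 .
\]
\end{proposition}

\begin{proof}
We estimate $Lb$, $xb$ and $pb$ in turn. The $j$-th coefficient of $Lb$ is
$(L-ij)\,b_j(L)$, and its value at $\lambda+ij$ is
$\lambda\,b_j(\lambda+ij)$. So Lemma \ref{GaussLem} gives
\[
  \|Lb\|\le\tfrac\eps2\,\|b\| .
\]

Next let $a\in\A_{N-1,\ell}$. For $|j|\le N-1$ we have
\[
  \mu_{2j\pm2}/\mu_{2j}=\delta^{\pm1}Q^{\pm8j+4}\le\delta^{\pm1}Q^{8N-4}.
\]
Passing from $a_j(\lambda+ij)$ to $a_j(\lambda+i(j\pm1))$ multiplies the
norm by at most $B_\ell^2\le Q/9$. Hence
\[
  \|x^{\pm1}a\|\le\tfrac19\,\delta^{\pm1/2}Q^{4N-1}\|a\| .
\]
By (\ref{Cond}) we have $Q\ge B_\ell\ge2/\eps$, and so
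$\delta^{1/2}Q^{4N-1}\le Q^{-1}\le\eps$. Take $a=b$ with the upper sign.
With the lower sign take $a=(L+\frac i2)b$, for which $\|a\|\le\|b\|$. This
gives
\[
  \|xb\|\le\tfrac\eps9\,\|b\|,\qquad \delta\,\|pb\|\le\tfrac\eps9\,\|b\| .
\]

Now (\ref{HL}) and Lemma \ref{DiagLem} yield
\begin{align*}
  \omega(b^*Hb)
  &\le\tfrac54\big(\|Lb\|^2+\delta^2\|pb\|^2+\|xb\|^2\big)
      -\tfrac34\eps^2\|b\|^2\\
  &\le\Big(\tfrac54\big(\tfrac14+\tfrac2{81}\big)-\tfrac34\Big)\eps^2\|b\|^2
   \le-\tfrac13\eps^2\|b\|^2 .
\end{align*}
\end{proof}

\begin{corollary}\label{LowerCor}
Let $0<\delta,\eps\le1$ be real. If $H(\delta,\eps)$ has a certificate whose
denominators have degree $\le n$ and order $\le r$, then
\[
  \frac1\delta<\Big(\frac{9(r+1)}\eps\Big)^{16(n+2)(r+1)} .
\]
\end{corollary}

\begin{proof}
Put $N=n+2$, $\ell=r+1$, $\eta=\eps/(4\sqrt\ell)$ and
$Q=(9\ell/\eps)^{2\ell}$. Then
$B_\ell=(1+2\ell/\eps)^\ell\le(3\ell/\eps)^\ell$, so the first two
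conditions in (\ref{Cond}) hold. If the asserted inequality were false, the
third would hold as well. Apply $\omega$ to (\ref{Cert}). The left side is
negative by Proposition \ref{NegProp}. The right side is nonnegative by
(\ref{aDeg}) and Lemma \ref{DiagLem}. This is a contradiction.
\end{proof}

\section{Certificates from rational Riccati inequalities}
\label{CertSec}

The certificates come from the classical Riccati factorization of a
Sturm--Liouville operator. We use a rational function whose poles form a
geometric progression, as in Newman's approximation of $|x|$ \cite{New64}.

For an integer $m\ge0$ and a real parameter $y$ put
\[
  \theta:=\frac1{m+1},\qquad
  g(x):=\frac{\theta^2}4\sum_{j=0}^m\frac{x^2}{x^2+4^{-j}},\qquad
  h(x):=-x\big(\tfrac12+g(x)\big),
\]
and
\[
  w:=x^2+y^2,\qquad D:=p+i\,\frac hw .
\]

\begin{lemma}\label{RicLem}
As differential operators with rational coefficients,
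\begin{equation}\label{Ric}
  p\,w\,p+x^2-\tfrac14=(xD)^*(xD)+(yD)^*(yD)+\rho_m(x,y),
\end{equation}
where
\[
  \rho_m=x^2+xg'-g^2+\big(\tfrac12+g\big)^2\,\frac{y^2}w .
\]
We have $\rho_m\ge-\frac1{16}$ wherever $w\ne0$. If $|y|\ge2^{-m}$, then
$\rho_m\ge\theta^2/25$.
\end{lemma}

\begin{proof}
The two squares in (\ref{Ric}) add up to $D^*wD=pwp+h'+h^2/w$. The identity
follows from
\[
  -h'=\tfrac12+g+xg',\qquad
  h^2/w=\big(\tfrac12+g\big)^2\big(1-y^2/w\big).
\]
Clearly $0\le g\le\theta/4$. With $r_j=4^jx^2$ we have
\[
  xg'=\frac{\theta^2}2\sum_{j=0}^m\frac{r_j}{(1+r_j)^2}\ge0 .
\]
This gives $\rho_m\ge-\theta^2/16\ge-\frac1{16}$.

Now let $|y|\ge2^{-m}$. If $|x|\ge1$, then $\rho_m\ge\frac{15}{16}$. If
$|x|\le2^{-m}$, then $y^2/w\ge\frac12$, so
$\rho_m\ge\frac18-\frac1{16}=\frac1{16}$. In the remaining range some $r_j$
lies in $[\frac12,2]$. Then $xg'\ge\theta^2/9$, and
$\rho_m\ge\theta^2/9-\theta^2/16\ge\theta^2/25$.
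\end{proof}

\begin{proposition}\label{UpperProp}
Let $2^{-m}\le\delta\le1$ and $0<\eps\le\frac1{5(m+1)}$. Then
$H=H(\delta,\eps)$ is nonnegative, and $b^*Hb$ is a sum of hermitian squares
in $\W(1)$ for the polynomial
\[
  b=(x^2+\delta^2)\prod_{j=0}^m(x^2+4^{-j})
\]
of degree $2m+4$.
\end{proposition}

\begin{proof}
Use (\ref{Ric}) with $y=\delta$. Then $D$ preserves $\mathcal S(\mathbb R)$
and $\rho_m-\eps^2\ge0$, so $H$ is nonnegative. Moreover $Db\in\W(1)$. The
function $b^2(\rho_m-\eps^2)$ is a nonnegative polynomial in $x$, hence a
sum of two squares.
\end{proof}

\section{Example I: One degree of freedom}
\label{OneSec}

For $m\ge1$ consider the quartic element
\[
  H_m:=p\,(x^2+4^{-m})\,p+x^2-\frac14-\frac1{25(m+1)^2}\ \in\W(1).
\]

\begin{theorem}[No degree bounds]\label{OneThm}
The element $H_m$ is nonnegative. It has a certificate with a single
denominator, of degree $2m+4$ and order $0$. Every certificate for $H_m$
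with denominators of degree $\le n$ and order $\le r$ satisfies
\begin{equation}\label{Trade}
  (n+2)(r+1)>\frac m{64\log_2(m+3)} .
\end{equation}
In particular
\[
  \frac18\sqrt{\frac m{\log_2(m+3)}}-2\ \le\ \kappa(H_m)\ \le\ 2m+4 .
\]
\end{theorem}

\begin{proof}
We have $H_m=H\big(2^{-m},\frac1{5(m+1)}\big)$, so the first two statements
are Proposition \ref{UpperProp}.

Inequality (\ref{Trade}) is trivial if $m\le3$ or $r+1\ge m+3$. Otherwise
\[
  45(r+1)(m+1)\le45(m+3)^2\le(m+3)^4,
\]
and Corollary \ref{LowerCor} gives $2^m<(m+3)^{64(n+2)(r+1)}$. This is
(\ref{Trade}). The lower bound for $\kappa(H_m)$ is the case $r=n$.
\end{proof}

\noindent Remark: For $r=0$ the theorem shows that the denominator of
Proposition \ref{UpperProp} has the least possible degree among polynomials
in $x$, up to a factor $O(\log m)$.

\medskip

The analogous problem for enveloping algebras is \cite[Problem 2]{SS12}.
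There an element is called nonnegative if it is so in every irreducible
unitary representation of the simply connected group.

\begin{corollary}\label{HeisCor}
In the enveloping algebra of the three-dimensional Heisenberg Lie algebra
there is no bound on the degrees of the denominators needed for nonnegative
elements of degree four.
\end{corollary}

\begin{proof}
Take hermitian generators $X,P,Z$ with $Z$ central and $[P,X]=-iZ$, and let
\[
  c_m:=P(X^2+4^{-m})P+Z^2\Big(X^2-\frac14-\frac1{25(m+1)^2}\Big).
\]
By the Stone--von Neumann theorem, an irreducible unitary representation is
either a character with $Z=0$, or is given by $X=x$, $P=\hbar p$, $Z=\hbar$
with $\hbar\ne0$. In the first case $c_m\ge0$ is obvious. In the second
$c_m$ is mapped to $\hbar^2H_m$. So $c_m$ is nonnegative.

A nonzero element of the enveloping algebra has nonzero image in $\W(1)$ for
all but finitely many $\hbar$. Hence a certificate for $c_m$ yields one for
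$H_m$ with no larger degrees, and Theorem \ref{OneThm} applies.
\end{proof}

\section{Example II: Bounded coefficients and many degrees of freedom}
\label{ManySec}

The coefficients of $H_m$ have size about $m$ in binary notation. We shall
now produce much smaller values of $\delta$ from bounded coefficients by
repeated squaring, a standard device in lower bounds for commutative
certificates (see e.g.\ \cite{GV02}). The additional variables can be frozen
by the following lemma, although the denominators may contain their momenta.

\begin{lemma}\label{SpecLem}
Let $c=c^*\in\W(1)[t_1,\dots,t_e]\subset\W(1+e)$, where $t_1,\dots,t_e$ are
the additional position variables. Then for every $t^0\in\mathbb R^e$ the
element $c(t^0)\in\W(1)$ satisfies $\kappa(c(t^0))\le\kappa(c)$.
\end{lemma}

\begin{proof}
Filter $\W(1+e)$ by the order in the momenta conjugate to the $t_k$. The
associated graded algebra is $\W(1)[t,\xi]$, with central hermitian
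variables $t_k,\xi_k$. In a polynomial ring over $\W(1)$ in central
hermitian variables, a sum of hermitian squares vanishes only if all its
terms do, as one sees by evaluating at real points.

Take a certificate for $c$, and let $s$ be the largest order of a $b_i$ in
this filtration. By the remark just made, all $a_j$ have order $\le s$. So
the symbols of order $s$ form a certificate for $c$ in $\W(1)[t,\xi]$.

Restrict it to a real line $\tau\mapsto(t^0+\tau v,\tau v')$ on which not
all denominators vanish. This gives a certificate in $\W(1)[\tau]$. Let
$\tau^\nu$ be the highest power of $\tau$ dividing all its denominators. By
the same remark $\tau^\nu$ divides all $a_j$. Divide by $\tau^{2\nu}$ and
put $\tau=0$. The result is a certificate for $c(t^0)$, and none of these
steps has increased the degrees.
\end{proof}

Let $k\ge3$ and $d=2k+4$. Denote the position variables of $\W(d)$ by
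$x,y,u_0,\dots,u_k,z_0,\dots,z_k$, and the momentum conjugate to $x$ by $p$.
Define
\begin{align*}
  V&:=(yu_k-1)^2+(u_0-2)^2+\sum_{j=1}^k(u_j-u_{j-1}^2)^2
      +(z_0-1)^2+\sum_{j=1}^k(2z_j-z_{j-1})^2,\\
  G_k&:=p\,(x^2+y^2)\,p+x^2-\frac14-\frac{z_k^2}{200}+V .
\end{align*}
The element $200\,G_k$ has degree four. It is a combination of $px^2p$,
$y^2p^2$ and monomials in the positions, with integer coefficients of
absolute value at most $1200$.

\begin{theorem}[Exponential degrees]\label{ManyThm}
The element $G_k\in\W(d)$ is nonnegative and has a certificate with a single
denominator. It satisfies
\[
  \kappa(G_k)\ \ge\ \frac{2^{d/4}}{8\sqrt{d+3}}-2 .
\]
\end{theorem}

\begin{proof}
Put $m=2^{k+1}-1$, so that $\theta^2/25=4^{-k}/100$. We first show that the
rational function
\[
  \rho:=\rho_m(x,y)-z_k^2/200+V
\]
is nonnegative wherever it is defined. The identity
\[
  z_k-2^{-k}=2^{-k}(z_0-1)+\sum_{j=1}^k2^{j-k-1}(2z_j-z_{j-1})
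\]
and the Cauchy--Schwarz inequality give $|z_k-2^{-k}|\le\sqrt V$. Hence
$z_k^2\le2\cdot4^{-k}+2V$, and
\[
  \rho\ \ge\ \rho_m-\frac{4^{-k}}{100}+\frac{99}{100}\,V .
\]
If $V>\frac14$, this is positive because $\rho_m\ge-\frac1{16}$.

If $V\le\frac14$, then $|u_0|\le\frac52$ and $|u_j|\le u_{j-1}^2+\frac12$.
By induction $|u_j|\le3^{2^j}-\frac12$. As $|yu_k|\ge\frac12$ and $k\ge3$,
we obtain
\[
  |y|\ \ge\ \tfrac12\,3^{-2^k}\ \ge\ 2\cdot4^{-2^k}\ =\ 2^{-m}.
\]
Lemma \ref{RicLem} now gives $\rho_m\ge4^{-k}/100$, so again $\rho\ge0$.

By (\ref{Ric}),
\[
  G_k=(xD)^*(xD)+(yD)^*(yD)+\rho .
\]
Applying this for fixed values of the variables other than $x$, with
$y\ne0$, and then integrating over them shows that $G_k$ is nonnegative. By
Artin's theorem $\rho$ is a sum of squares of real rational functions. Let
$b$ be a real polynomial which is a common denominator of these functions
and of $h/w$. Then $b^*G_kb$ is a sum of hermitian squares in $\W(d)$.

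For the lower bound we specialize to the zero of $V$, namely
$u_j=2^{2^j}$, $y=2^{-2^k}$, $z_j=2^{-j}$. There $G_k$ becomes
$H(\delta,\eps)$ with
\[
  \delta=2^{-2^k},\qquad \eps=2^{-k}/\sqrt{200},\qquad 9/\eps\le2^{k+7}.
\]
Let $N=\kappa(G_k)+2$. Lemma \ref{SpecLem} and Corollary \ref{LowerCor} give
\[
  2^k<16N^2\,(k+7+\log_2N).
\]
So either $N\ge2^k$ or $N^2>2^k/(16(2k+7))$. In both cases
\[
  N\ \ge\ \frac{2^{k/2}}{4\sqrt{2k+7}}\ =\ \frac{2^{d/4}}{8\sqrt{d+3}}\,.
\]
\end{proof}

\section{Failure of Artin's theorem for larger coefficient rings}
\label{FormalSec}

In a non-archimedean field the conditions (\ref{Cond}) can hold for all $N$
and $\ell$ at once. Then $\omega$ becomes a positive functional on the whole
algebra. We use the GNS construction over ordered fields of Bordemann and
Waldmann \cite[Proposition 1]{BW98}, which reads as follows. Let $\omega$ be
a $\fC$-linear functional on a $^*$-algebra over $\fC$ with
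$\omega(a^*a)\ge0$ for all $a$. Then the quotient by the left ideal
$\{a\mid\omega(a^*a)=0\}$ is a pre-Hilbert space over $\fC$ with product
$\omega(a^*b)$, and left multiplication is a $^*$-representation on it. For
the use of such functionals against sums of squares see also \cite{NT13}.
The relation between degree bounds and non-archimedean fields is well known
in the commutative case \cite{Rob55,Sche05}.

Let $\fR$ be a nonprincipal countable ultrapower of $\mathbb R$. The Weyl
algebra $\W_\fC(1)$ acts on the corresponding ultrapower of
$\mathcal S(\mathbb R)$, which is a pre-Hilbert space over $\fC$. We take
this as the Schr\"odinger representation over $\fR$.

\begin{theorem}\label{FormalThm}
There is a quartic element $H\in\W_\fC(1)$ which is nonnegative in the
Schr\"odinger representation over $\fR$, and negative definite in another
nonzero $^*$-representation on a pre-Hilbert space over $\fC$. It has no
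certificate of any degree.
\end{theorem}

\begin{proof}
Let $\delta,\eps,Q\in\fR$ be the classes of the sequences $2^{-m}$,
$\frac1{5(m+1)}$ and $2^{\sqrt m}$. Put $\eta=\eps^2$ and
$H=H(\delta,\eps)$. By Theorem \ref{OneThm}, applied in each component, $H$
is nonnegative.

Now $\eps$ is infinitesimal, $Q$ exceeds every power of $1/\eps$, and
$1/\delta$ exceeds every power of $Q$. Hence (\ref{Cond}) holds for all
positive integers $N$ and $\ell$. By Lemma \ref{DiagLem} and Proposition
\ref{NegProp},
\[
  \omega(b^*b)>0\quad\mbox{and}\quad\omega(b^*Hb)<0
  \qquad\mbox{for all }0\ne b\in\W_\fC(1).
\]
So $H$ is negative definite in the GNS representation of $\omega$. Applying
$\omega$ to (\ref{Cert}) shows that no certificate exists.
\end{proof}

There is also a counterexample which involves only real numbers. Let
$\mathcal O$ be the ring of complex-valued real analytic functions on
$\mathbb R$, with pointwise conjugation. Call a hermitian element of
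$\mathcal O\otimes\W(1)$ nonnegative if all its values are nonnegative.

\begin{theorem}\label{AnalyticThm}
The element
\[
  c(s):=p\,\big(x^2+4^{-s^2}\big)\,p+x^2-\frac14-\frac1{25(s^2+2)^2}
\]
of $\mathcal O\otimes\W(1)$ is nonnegative. It has no certificate in
$\mathcal O\otimes\W(1)$, although each of its values has one in $\W(1)$.
\end{theorem}

\begin{proof}
We have $c(s)=H(\delta,\eps)$ with $\delta=2^{-s^2}$ and
$\eps=\frac1{5(s^2+2)}$. Proposition \ref{UpperProp} with
$m=\lceil s^2\rceil$ shows that each value is nonnegative and has a
certificate.

Suppose that $c$ had a certificate in $\mathcal O\otimes\W(1)$, and let $n$
bound the degrees of its denominators in $x$ and $p$. By analyticity the
denominators vanish simultaneously only on a discrete set. So
$\kappa(c(s))\le n$ for arbitrarily large $s$. For these $s$ Corollary
\ref{LowerCor} gives
\[
  2^{s^2}<\big(45(n+1)(s^2+2)\big)^{16(n+2)(n+1)},
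\]
which is false for large $s$.
\end{proof}

\section{Open Problems}
\label{OpenSec}

\begin{enumerate}
\item Does every nonnegative element of $\W(d)$ have a certificate? If so,
      Theorem \ref{OneThm} shows that any bound for its degree must involve
      the size of the coefficients. One may then ask whether a bound
      polynomial in their bit size holds for fixed $d$ and fixed degree.
\item What is the order of growth of $\kappa(H_m)$? Inequality
      (\ref{Trade}) leaves room for denominators of high order in $p$ whose
      degree is close to $\sqrt m$.
\item For which Lie algebras are there degree bounds in the enveloping
      algebra? They exist in the abelian case, and by Corollary
      \ref{HeisCor} they fail for the smallest nonabelian nilpotent Lie
      algebra.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Art27} E.~Artin: \"Uber die Zerlegung definiter Funktionen in
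Quadrate. Abh. Math. Sem. Univ. Hamburg {\bf 5} (1927), 100--115.

\bibitem{BGP16} G.~Blekherman, J.~Gouveia, J.~Pfeiffer: Sums of squares on
the hypercube. Math. Z. {\bf 284} (2016), 41--54.

\bibitem{BW98} M.~Bordemann, S.~Waldmann: Formal GNS construction and states
in deformation quantization. Commun. Math. Phys. {\bf 195} (1998), 549--583.

\bibitem{Cim08} J.~Cimpri\v c: Maximal quadratic modules on $^*$-rings.
arXiv:0807.5011.

\bibitem{Cim10} J.~Cimpri\v c: A method for computing lowest eigenvalues of
symmetric polynomial differential operators by semidefinite programming.
arXiv:0906.2214.

\bibitem{GV02} D.~Grigoriev, N.~Vorobjov: Complexity of Null- and
Positivstellensatz proofs. Ann. Pure Appl. Logic {\bf 113} (2002), 153--160.

\bibitem{Has22} M.~B.~Hastings: Perturbation theory and the sum of squares.
arXiv:2205.12325.

\bibitem{Kre60} G.~Kreisel: Sums of squares. In: Summaries of talks
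presented at the Summer Institute for Symbolic Logic, Cornell University,
1957.

\bibitem{LPR20} H.~Lombardi, D.~Perrucci, M.-F.~Roy: An elementary recursive
bound for effective Positivstellensatz and Hilbert's 17th problem. Mem.
Amer. Math. Soc. {\bf 263} (2020).

\bibitem{NT13} T.~Netzer, A.~Thom: Real closed separation theorems and
applications to group algebras. Pacific J. Math. {\bf 263} (2013), 435--452.

\bibitem{New64} D.~J.~Newman: Rational approximation to $|x|$. Michigan
Math. J. {\bf 11} (1964), 11--14.

\bibitem{Rob55} A.~Robinson: On ordered fields and definite functions. Math.
Ann. {\bf 130} (1955), 257--271.

\bibitem{SS12} Yu.~Savchuk, K.~Schm\"udgen: Positivstellens\"atze for
algebras of matrices. arXiv:1004.1529.

\bibitem{Sche05} C.~Scheiderer: Non-existence of degree bounds for weighted
sums of squares representations. J. Complexity {\bf 21} (2005), 823--844.

\bibitem{Sch05} K.~Schm\"udgen: A strict Positivstellensatz for the Weyl
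algebra. arXiv:math/0403076.

\bibitem{Sch09} K.~Schm\"udgen: Noncommutative real algebraic geometry: some
basic concepts and first ideas. arXiv:0709.3170.

\bibitem{Sch10} K.~Schm\"udgen: Algebras of fractions and strict
Positivstellens\"atze for $^*$-algebras. arXiv:0903.2708.

\bibitem{Ste96} G.~Stengle: Complexity estimates for the Schm\"udgen
Positivstellensatz. J. Complexity {\bf 12} (1996), 167--174.

\bibitem{Wor70} S.~L.~Woronowicz: The quantum problem of moments I. Rep.
Math. Phys. {\bf 1} (1970), 135--145.

\end{thebibliography}

\end{document}
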